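\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\se}{\sigma_{\rm e}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Cook's inequality for close-to-convex\\ and externally visible curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cook asked whether a simple closed curve in the plane can have a larger span than a curve that surrounds it. We prove that it cannot if the inner curve bounds a close-to-convex domain, or if it is continuously differentiable and each of its points can be seen from infinity. The outer curve is arbitrary. The first class contains all starlike curves and all curves that are convex in one direction, without regularity assumptions. For both classes we show that span, semispan and essential span coincide. These results follow from a theorem about arbitrary continuously differentiable curves: for every $r$ between the essential span and the semispan, some outward normal of the curve is trapped by the curve and a disc of radius $r$. We do not settle Cook's problem for curves that have such trapped normals.
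\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let two walkers move on a continuum in such a way that they visit the same set of points. The \emph{span}, introduced by Lelek \cite{Lel64}, is the largest distance that they can keep between them. It is best known for its role in the study of chainable continua \cite{Hoe11}. It is hard to compute even for simple closed curves, since the walkers may turn back as often as they like and need not return to their starting positions.

Problem~173 of the Houston Problem Book \cite{HPB}, due to H.~Cook, asks whether there exist simple closed curves $J$ and $C$ in the plane such that $J$ lies in the bounded complementary domain of $C$ and has larger span than $C$. It is also Problem~164 in Lewis' list \cite{Lew03}. The statement that this does not happen is called \emph{Cook's inequality}. The results known to us concern special shapes. Tkaczy\'nska \cite{Tka91} treated convex curves. West \cite{Wes99} proved that the span of a convex curve is a lower bound for the span of any continuum that surrounds it. Hallenbeck \cite{Hal00,Hal09} estimated spans in terms of chain covers and verified the inequality for several further types of pairs of curves. Both West and Hallenbeck have also studied starlike curves.

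A general line of attack goes back to Duda and Fernandez \cite{DF02}. If both walkers are required to run around the curve periodically, one obtains the \emph{essential span}, which does increase when we pass to a surrounding curve. It therefore suffices to show that the span of the inner curve equals its essential span. Hoehn and Karasev \cite{HK09} showed that the various spans of a circle can differ when its metric is arbitrary, so a proof has to use the geometry of the plane.

We prove this equality under a single geometric hypothesis, and verify the hypothesis for two large classes of curves. This is a partial solution of Cook's problem; the general case remains open. The rest of this section states the results, and Sections \ref{S:strip}--\ref{S:proofs} contain the proofs.

\subsection{Spans and hidden pairs}

We identify the plane with $\C$. By a \emph{curve} we mean a simple closed curve in $\C$, and a $C^1$ curve is one with a $C^1$ parametrisation whose derivative does not vanish. Let $J$ be a curve and let $p_1,p_2\colon J\times J\to J$ be the projections. The \emph{span} $\sigma(J)$ is the supremum of all $r\geq0$ for which there is a continuum $Z\subset J\times J$ with
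\[
p_2(Z)=p_1(Z)\quad\text{and}\quad|z-z'|\geq r\quad\big((z,z')\in Z\big).
\]
Requiring only $p_2(Z)\subset p_1(Z)$ gives the \emph{semispan} $\sigma_0(J)$ of \cite{Lel77}. The \emph{essential span} $\se(J)$ is the supremum of all $r>0$ for which there are loops $A,B\colon\R/\Z\to J$ of nonzero degree with $|A(t)-B(t)|\geq r$ for all $t$. Such loops are surjective, so
\begin{equation}\label{order}
\se(J)\leq\sigma(J)\leq\sigma_0(J).
\end{equation}
If a homeomorphism between two curves moves no point by more than $\eps$, then it changes each of these numbers by at most $2\eps$. We refer to this as the \emph{continuity of spans}.

Let $J$ be a $C^1$ curve and let $a,p\in J$ be distinct. We call $(a,p)$ an \emph{outward pair} of \emph{length} $|p-a|$ if $p-a$ is an outward normal to $J$ at $p$. Let $D$ be the closed disc with centre $a$ and radius $|p-a|$. For small $\eps>0$, the points $p+\eps(p-a)$ all lie in the same component of $\C\setminus(J\cup D)$. We call the outward pair \emph{hidden} if this component is bounded. Our main result is as follows.

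\begin{theorem}[Hidden pairs]\label{T:hidden}
Let $J$ be a $C^1$ curve and let $\se(J)<r<\sigma_0(J)$. Then $J$ has a hidden pair of length $r$.
\end{theorem}

\subsection{Cook's inequality}

A curve $J$ is \emph{externally visible} if each of its points is the endpoint of a half-line that meets $J$ nowhere else. A Jordan domain is \emph{close-to-convex} \cite{Kap52} if its Riemann map $f$ satisfies ${\rm Re}(f'/h')>0$ for some conformal map $h$ of the unit disc onto a convex domain. By a theorem of Lewandowski, this means that the complement of the domain is a union of non-crossing half-lines; see \cite{Pom75}. Starlike domains and domains that are convex in one direction are close-to-convex.

\begin{theorem}[Equality of spans]\label{T:equal}
Assume that $J$ bounds a close-to-convex domain, or that $J$ is an externally visible $C^1$ curve. Then $\se(J)=\sigma(J)=\sigma_0(J)$.
\end{theorem}

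To deduce Cook's inequality we need the monotonicity of the essential span. We do not claim this as new (compare \cite{DF02}), but we include the short proof.

\begin{prop}[Monotonicity of the essential span]\label{P:mono}
If a curve $J$ lies in the bounded complementary domain of a curve $C$, then $\se(C)\geq\se(J)+2\,{\rm dist}(J,C)$.
\end{prop}

\begin{cor}[Cook's inequality]\label{C:Cook}
Let $J$ be as in Theorem~\ref{T:equal}, or a $C^1$ curve without hidden pairs. If $C$ is any curve whose bounded complementary domain contains $J$, then
\[
\sigma(C)\geq\sigma_0(J)+2\,{\rm dist}(J,C)>\sigma(J).
\]
\end{cor}

\subsection{Discussion}

The constant $2$ in Corollary~\ref{C:Cook} is attained by concentric circles. By the continuity of spans, the corollary extends to uniform limits of the curves mentioned there. The same continuity shows that if Cook's inequality fails at all, then it fails for a smooth inner curve $J$. By Theorem~\ref{T:hidden} and Proposition~\ref{P:mono}, such a curve has hidden pairs of every length between $\sigma(C)$ and $\sigma(J)$.

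Hidden pairs do occur, for example in thickened spirals. Our proof uses their absence only through Lemma~\ref{L:clear} below. We do not know whether $\se(J)=\sigma(J)$ for all plane curves.

We describe motions of the walkers as paths in a plane diagram of pairs of parameters. This is the familiar setting of the mountain climbing problem \cite{GPY89} and of the Fr\'echet distance \cite{AG95}. We also use the continuous argument of chords from Hopf's proof of the Umlaufsatz \cite{Hop35}.

\subsection{Outline of the proofs}

In Section~\ref{S:strip} we study the set of pairs at distance greater than $r$. Seen from one point of such a pair, a chord of length $r$ issuing from the other point subtends an acute angle. This gives an integer invariant, and the invariants at the corners of a rectangle in the diagram satisfy a linear relation. In Section~\ref{S:overlap} we assume that one walker can visit the whole curve but that the two cannot run around it periodically. Then one component of the set overlaps its mirror image. We find two rectangles in the overlap. The first identifies an outward pair, and the second violates the linear relation unless some pair is hidden. Section~\ref{S:proofs} derives the main results.

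\section{The strip of pairs}\label{S:strip}

\subsection{Generic curves}\label{S:generic}

Fix $r>0$. Let $\ga\colon\R\to\C$ be a positively oriented, real analytic parametrisation of a curve $J$, with period one and $\ga'\neq0$. We set
\[
S:=\{(x,y)\in\R^2:x<y<x+1\},\qquad d(x,y):=|\ga(x)-\ga(y)|,
\]
and
\[
F:=\{(x,y)\in S:d(x,y)>r\},\qquad L:=\{(x,y)\in S:d(x,y)=r\}.
\]
Points of $F$ are called \emph{far}. We draw $x$ horizontally and call $y$ the \emph{height}. The projections of a set on the two axes are its \emph{$x$-range} and \emph{$y$-range}. Interchanging the walkers corresponds to the map
\[
g(x,y):=(y,x+1),
\]
which preserves $S$, $F$ and $L$. The quotient of $S$ by the translation $g^2$ is $J\times J$ with the diagonal removed.

We call $\ga$ \emph{generic} if $r$ is a regular value of $d$, and no vertical line is tangent to $L$ at two points. By the symmetry $g$, the same then holds for horizontal lines. Moreover, $L$ is then an analytic one-dimensional manifold, it is the boundary of $F$, and different components of $F$ have disjoint closures.

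Throughout Sections \ref{S:strip} and \ref{S:overlap} we make the following assumption:
\begin{equation}\label{ass}
\ga\text{ is generic},\qquad\se(J)<r,\qquad J\text{ has no hidden pair of length }r.
\end{equation}
The image of $F\cup L$ in $J\times J$ is a compact surface with boundary. Since $\se(J)<r$, all loops in this surface have degree zero. Therefore the components of $F$ are bounded, and there are finitely many of them up to translation by $g^2$.

\subsection{Flags}

Let $\theta\colon S\to\R$ be a continuous argument of $\ga(y)-\ga(x)$. It extends continuously to the diagonal $x=y$, where it gives the tangent direction. The difference $\theta(y,x+1)-\theta(x,y)$ is a constant odd multiple of $\pi$. Twice this constant is the total rotation of the tangent, so by the Umlaufsatz the constant is $\pi$. For $0<|t-z|<1$ we put
\[
\psi_z(t):=\begin{cases}\theta(z,t)&\text{if }t>z,\\ \theta(t,z)+\pi&\text{if }t<z.\end{cases}
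\]
This is an argument of $\ga(t)-\ga(z)$ that is a continuous function of the point $\ga(t)\in J\setminus\{\ga(z)\}$.

A \emph{vertical flag} consists of a far point $(x,y)$ and a point $(x,q)\in L$, and its \emph{angle} is $\psi_y(q)-\psi_y(x)$. A \emph{horizontal flag} consists of a far point $(x,y)$ and a point $(p,y)\in L$, and its angle is $\psi_x(p)-\psi_x(y)$. The map $g$ interchanges the two kinds of flags and preserves their angles.

For a vertical flag, the side of the triangle $\ga(x),\ga(y),\ga(q)$ opposite $\ga(y)$ is shorter than the side opposite $\ga(q)$. Hence the geometric angle at $\ga(y)$ is acute. It follows that the angle of any flag lies in $(-\pi/2,\pi/2)+2\pi\Z$. We call a flag \emph{straight} if its angle lies in $(-\pi/2,\pi/2)$. We will constantly use the following consequence of continuity:
\begin{quote}
Along a path of flags of one kind, either all flags are straight or none is, and the two points of the flag keep their order on their common line.
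\end{quote}

\begin{lemma}[Rectangles]\label{L:rect}
Let $x<x'$ and $y<y'$. Assume that two opposite corners of $[x,x']\times[y,y']$ are far and that the other two lie on $L$, so that the sides of the rectangle define four flags.
\begin{enumerate}
\item[\rm(a)] If the far corners are $(x,y')$ and $(x',y)$, then the four flags are not all straight.
\item[\rm(b)] If the far corners are $(x,y)$ and $(x',y')$, and three of the flags are straight, then so is the fourth.
\end{enumerate}
\end{lemma}

\begin{proof}
All corners lie in $S$, so $x<x'<y<y'<x+1$. Put $\Delta:=\theta(x,x')-\theta(y,y')$. At each far corner, subtract the angle of the vertical flag from the angle of the horizontal flag. In case (a) this gives
\begin{align*}
\text{at }(x,y')&:\quad[\theta(x,x')-\theta(x,y')]-[\theta(y,y')-\theta(x,y')]=\Delta,\\
\text{at }(x',y)&:\quad[\theta(x,x')+\pi-\theta(x',y)]-[\theta(y,y')-\theta(x',y)-\pi]=\Delta+2\pi.
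\end{align*}
A signed sum of the four angles thus equals $2\pi$, which is impossible if all four are acute. In case (b) we get
\begin{align*}
\text{at }(x,y)&:\quad[\theta(x,x')-\theta(x,y)]-[\theta(y,y')-\theta(x,y)-\pi]=\Delta+\pi,\\
\text{at }(x',y')&:\quad[\theta(x,x')+\pi-\theta(x',y')]-[\theta(y,y')-\theta(x',y')]=\Delta+\pi.
\end{align*}
Now a signed sum of the angles vanishes. If three of the flags are straight, then the fourth angle has absolute value less than $3\pi/2$, and hence less than $\pi/2$.
\end{proof}

We call a far point \emph{vertically clear} if all vertical flags that contain it are straight, and we define \emph{horizontally clear} points in the same way.

\begin{lemma}[Points of the convex hull]\label{L:hull}
If the $x$-range of a component of $F$ has length greater than one, then the component contains a horizontally clear point. If its $y$-range has length greater than one, then it contains a vertically clear point.
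\end{lemma}

\begin{proof}
In the first case, the component contains a point $(x,y)$ such that $\ga(x)$ lies on the boundary of the convex hull of $J$. Then $\psi_x$ takes values in an interval of length $\pi$, so all horizontal flags at $(x,y)$ are straight. The second case follows by applying $g$.
\end{proof}

\subsection{Tips}

A \emph{left tip} is a point $(x_0,y_0)\in L$ near which $F$ has the form $\{x>\phi(y)\}$, where $\phi$ is analytic and has a strict local minimum at $y_0$. \emph{Right tips} are defined similarly. Since $\ga$ is generic, the closure of each component of $F$ has a unique leftmost and a unique rightmost point, and these are tips. It also has a unique lowest point.

A far point $Q$ close to a tip lies in a short vertical interval of far points. We denote the lower and upper endpoints of this interval by $Q^-,Q^+\in L$. At a tip $(x_0,y_0)$ we have $\partial d/\partial y=0$, so $\ga(y_0)-\ga(x_0)$ is normal to $J$ at $\ga(y_0)$. We call the tip \emph{outward} if $(\ga(x_0),\ga(y_0))$ is an outward pair. Below, $D_x$ denotes the closed disc with centre $\ga(x)$ and radius $r$.

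\begin{lemma}[Outward tips are clear]\label{L:clear}
All far points that are sufficiently close to an outward tip are vertically clear.
\end{lemma}

\begin{proof}
Let $(x_0,y_0)$ be the tip. By (\ref{ass}), the corresponding pair is not hidden. So there is a path from $\ga(y_0)$ to infinity that starts with a short normal segment and otherwise avoids $J\cup D_{x_0}$. Let $(x,y)$ be a far point close to the tip. Replacing the initial segment by a radial segment that starts at $\ga(y)$, we obtain a path from $\ga(y)$ to infinity that avoids $D_x$ and meets $J$ only in $\ga(y)$.

Now let $(x,q)\in L$. Consider the arc of $J\setminus\{\ga(y)\}$ from $\ga(x)$ to $\ga(q)$, closed up by the chord between these points. The chord lies in $D_x$, so this loop has winding number zero around $\ga(y)$. The angle of the flag therefore equals the angle subtended by the chord, which is acute.
\end{proof}

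The next two lemmas give criteria for a tip to be outward.

\begin{lemma}[Straight flags at a tip]\label{L:sign}
Assume that for far points $Q$ arbitrarily close to a tip, both $(Q,Q^-)$ and $(Q,Q^+)$ are straight. Then the tip is outward.
\end{lemma}

\begin{proof}
Write $Q=(x,y)$ and $Q^\pm=(x,y^\pm)$. As $Q$ tends to the tip, $\psi_y(y^+)\to\tau$ and $\psi_y(y^-)\to\tau+\pi$, where $\tau$ is the tangent direction. Since $\psi_y(x)$ is within $\pi/2$ of both, it tends to $\tau+\pi/2$. So at the tip, $\ga(x)-\ga(y)$ is a left normal, that is, an inward one.
\end{proof}

\begin{lemma}[Longest component]\label{L:long}
Let $K$ be a component of $F$ whose $x$-range has maximal length. Then the leftmost and rightmost points of $\ov K$ are outward tips.
\end{lemma}

\begin{proof}
For a component $M$ of $F$ and $x\in\R$, define a loop $\ga_{M,x}\colon[x,x+1]\to\C$ as follows. If $(x,t)\in M$, then $\ga_{M,x}(t):=\ga(t)$. Otherwise, $\ga_{M,x}(t)$ is the point of $D_x$ nearest to $\ga(t)$. This is jointly continuous in $x$ and $t$, since $\partial M\subset L$. Let $w_M(x,p)$ be the winding number of $\ga_{M,x}$ around $p$. For $p\notin J\cup D_x$, the winding number of $J$ around $p$ equals $\sum_Mw_M(x,p)$, because each arc of $J$ outside $D_x$ is accounted for exactly once.

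Let $M\neq K$. Then $w_M(x,\ga(y))$ is defined for all $(x,y)\in K$, and hence constant on $K$. The $x$-range of $M$ does not contain that of $K$. Indeed, the two ranges would otherwise be equal by maximality, which genericity excludes. So for some $(x,y)\in K$, the loop $\ga_{M,x}$ lies in $D_x$. It follows that the constant is zero.

Now let $(x,y)\in K$ be close to one of the two tips, and put $p:=\ga(y)+\eps(\ga(y)-\ga(x))$ with $\eps>0$ small. By the previous paragraph, $w_M(x,p)=0$ for all $M\neq K$. The loop $\ga_{K,x}$ lies in the union of $D_x$ and a short arc through $\ga(y)$ that is transversal to the radial direction. It misses the radial half-line from $p$ to infinity, so $w_K(x,p)=0$ too. Thus $p$ lies outside $J$. Letting $(x,y)$ tend to the tip, we see that the tip is outward.
\end{proof}

\subsection{Crossing paths}

We will produce paths of flags with the help of the following standard fact. All sets to which we apply it are defined by means of $d$ and piecewise linear functions, and are subanalytic \cite{BM88}.

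\begin{lemma}[Crossing a rectangle]\label{L:cross}
Let the boundary of a closed rectangle be divided into four consecutive closed arcs $I_1,\ldots,I_4$. Let $W$ be a relatively open subanalytic subset of the rectangle that contains $I_1$ and is disjoint from $I_3$. Then the relative boundary $\partial W$ contains a path from $I_2$ to $I_4$.
\end{lemma}

\begin{proof}
The compact set $\partial W$ meets every path from $I_1$ to $I_3$. By planar duality, one of its components meets both $I_2$ and $I_4$. The components of a compact subanalytic set are path connected.
\end{proof}

\begin{lemma}[Following the lower boundary]\label{L:track}
Let $\Omega$ be a component of $F$, or of $F\cap\{x<\alpha\}$ for some $\alpha\in\R$. For any $Q_0,Q_1\in\Omega$, there is a path of vertical flags whose far point moves from $Q_0$ to $Q_1$ in $\Omega$, and whose other point lies on $\partial\Omega$, below the far point.
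\end{lemma}

\begin{proof}
Let $(x(t),y(t))_{t\in[0,1]}$ be a polygonal path in $\Omega$ from $Q_0$ to $Q_1$. For large $N$, apply Lemma~\ref{L:cross} to
\[
W:=\big\{(t,q)\in[0,1]\times[-N,N]:q>y(t)\text{ or }(x(t),q)\in\Omega\big\}.
\]
On $\partial W$ we have $q<y(t)$ and $(x(t),q)\in\partial\Omega\cap L$.
\end{proof}

\section{Overlapping components}\label{S:overlap}

In this section we prove the following proposition.

\begin{prop}[Components are short]\label{P:short}
Under assumption (\ref{ass}), the $x$-range of each component of $F$ has length at most one.
\end{prop}

\subsection{The overlap}

Assume that Proposition~\ref{P:short} is false. Let $K$ be a component whose $x$-range $(l,\alpha)$ has maximal length, so that
\[
\la:=l+1<\alpha.
\]
Put $K':=g(K)$. This component is different from $K$, since $g$ increases $x+y$ by one. The $y$-range of $K'$ is $(\la,\alpha+1)$. The $x$-range of $K'$ is the $y$-range of $K$. Since $\ov K\subset S$, its left endpoint lies in $(l,\la)$ and its right endpoint exceeds $\alpha$.

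Let $P$ be the rightmost point of $\ov K$ and let $B=(b,\la)$ be the lowest point of $\ov{K'}$. Note that $b<\la<\alpha$, and that $B$ is the image under $g$ of the leftmost point of $\ov K$. By Lemmas \ref{L:clear} and \ref{L:long},
\begin{equation}\label{PB}
\begin{array}{l}
\text{far points close to $P$ are vertically clear,}\\
\text{far points close to $B$ are horizontally clear.}
\end{array}
\end{equation}
Let $\La$ be the component of $K'\cap\{x<\alpha\}$ that contains the far points close to $B$. Note that $\partial\La\cap\{x<\alpha\}\subset L$. We claim that without loss of generality,
\begin{equation}\label{below}
\text{all points of $\ov\La$ on the line $x=\alpha$ lie below $P$.}
\end{equation}

To see this, consider the quadrant $\{x\leq\alpha,\ y\geq\la\}$. Follow an arc in $\ov K$ from $P$ until it first reaches height $\la$, and follow an arc in $\ov{K'}$ from $B$ until it first reaches the line $x=\alpha$. We choose these arcs so that they lie in $K$ and $K'$ except for their initial points. They are disjoint and both cut off the corner of the quadrant, so one of them separates the other from the corner. If the arc from $B$ is the inner one, then the connected set $\ov\La$ lies on the inner side of the arc from $P$, and (\ref{below}) holds.

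In the opposite case, we replace $\ga$ by the mirror image $t\mapsto\ov{\ga(-t)}$, which again satisfies (\ref{ass}). This replaces $F$ by its image under $\rho(x,y):=(-y,-x)$. The component $\rho(K')$ has an $x$-range of maximal length, and $g(\rho(K'))=\rho(K)$. So the pair $\rho(K'),\rho(K)$ can take the place of $K,K'$. This interchanges the two arcs, and (\ref{below}) follows.

Let $P'$ be the leftmost point of $\ov\La$, which is a left tip. We let $\beta$ denote its first coordinate and let $m$ be the maximal height on $\ov\La$. Then
\[
l<\beta<b<\alpha\quad\text{and}\quad m<\alpha+1.
\]

In the next two subsections we consider two polygonal paths $\xi(s)=(x_\xi(s),y_\xi(s))$ and $\zeta(t)=(x_\zeta(t),y_\zeta(t))$. The other two corners of the rectangle spanned by $\xi(s)$ and $\zeta(t)$ are
\[
U=U(s,t):=\big(x_\xi(s),y_\zeta(t)\big)\quad\text{and}\quad V=V(s,t):=\big(x_\zeta(t),y_\xi(s)\big).
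\]

\subsection{The first rectangle}

\begin{lemma}[The left tip is outward]\label{L:left}
The tip $P'$ is outward.
\end{lemma}

\begin{proof}
Let $Q\in\La$ be close to $P'$. Then $Q^-$ and $Q^+$ are the only points of $\partial\La$ on the vertical line through $Q$. By Lemma~\ref{L:sign}, it suffices to show that $(Q,Q^-)$ and $(Q,Q^+)$ are straight.

\medskip\noindent
\emph{Step 1: the lower flag.} If $Q_0\in K'$ is close to $B$, then exactly one point of $\partial K'$ lies vertically below it. We claim that
\begin{equation}\label{low}
\text{the flag formed by $Q_0$ and this point is straight.}
\end{equation}
Indeed, $K'$ contains a vertically clear point by Lemma~\ref{L:hull}, and we can apply Lemma~\ref{L:track} in $K'$ to this point and $Q_0$. Applying Lemma~\ref{L:track} in $\La$ to $Q_0$ and $Q$, we conclude that $(Q,Q^-)$ is straight.

\medskip\noindent
\emph{Step 2: the paths.} Choose a polygonal path $\zeta$ that starts at $B$ with a vertical segment, continues in $K'$, and ends when it first reaches height $m$. Choose $m'<m$ so close to $m$ that each point of $\zeta$ at height at least $m'$ can be moved vertically to height $m'$ without leaving $K'$.

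Let $\xi\colon[0,1]\to\ov\La$ be a polygonal path that starts at $B$ with a vertical segment, continues in $\La$, passes through $Q$, and ends when it first reaches height $m'$. This is possible if $m'$ is close enough to $m$.

Finally, choose $\la'>\la$ so close to $\la$ that both paths stay above height $\la'$ after leaving the segment from $B$ to $(b,\la')$, and that (\ref{PB}) and (\ref{low}) apply to the far points of this segment. We remove this segment from $\zeta$ and parametrise the rest by $[0,1]$, so that $\zeta(0)=(b,\la')$.

\medskip\noindent
\emph{Step 3: moving $U$ along $\partial\La$.} Extend $\xi$ to $s\in[-1,0]$ by a horizontal segment with $x_\xi(-1)<\beta$. Put
\[
W_1:=\big\{(s,t)\in[-1,1]\times[0,1]:y_\xi(s)>y_\zeta(t)\text{ or }U\in\La\big\}.
\]
If $y_\xi(s)=y_\zeta(t)$, then $s>0$ and $U=\xi(s)\in\La$. So on $\partial W_1$ we have $y_\xi<y_\zeta$ and $U\in\partial\La\cap L$. The set $W_1$ contains $[0,1]\times\{0\}$ by the choice of $\la'$, and it is disjoint from the sides $s=-1$ and $t=1$. By Lemma~\ref{L:cross}, there is a path in $\partial W_1$ from the side $s=1$ to a point with $t=0$ and $s<0$.

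Along this path, $(\zeta(t),U)$ is a horizontal flag. At the end of the path, this flag is straight by (\ref{PB}), and $U$ lies to the left of $\zeta(0)$. Hence the flag is straight along the whole path, and $x_\xi<x_\zeta$ throughout.

Let $\Sigma_1$ be the part of the path up to the first time that $s=0$. Before this time, $(\xi(s),U)$ is a vertical flag with $U$ above $\xi(s)$. At some moment $\xi(s)=Q$, and the flag is then $(Q,Q^+)$. It therefore suffices to find one point of $\Sigma_1$ with $s>0$ at which $(\xi(s),U)$ is straight.

\medskip\noindent
\emph{Step 4: moving $V$ along $\partial K'$.} Put
\[
W_2:=\big\{(s,t)\in[0,1]^2:y_\xi(s)>y_\zeta(t)\text{ or }V\in K'\big\}.
\]
If $y_\xi(s)=y_\zeta(t)$, then $V=\zeta(t)\in K'$. So on $\partial W_2$ we have $y_\xi<y_\zeta$ and $V\in\partial K'$. The set $W_2$ contains the side $s=1$ by the choice of $m'$, and it is disjoint from the side $s=0$. Hence $\partial W_2$ contains a path $\Sigma_2$ from the side $t=0$ to the side $t=1$.

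Along $\Sigma_2$, the vertical flag $(\zeta(t),V)$ is straight, because this holds at $t=0$ by (\ref{low}). At the start of $\Sigma_2$ we have $V=B$ and $s=0$. So each point of $\Sigma_2$ with $s>0$ is joined, within $\Sigma_2\cap\{s>0\}$, to points where $s$ is arbitrarily small. By (\ref{PB}), the horizontal flag $(\xi(s),V)$ is therefore straight at all points of $\Sigma_2$ with $s>0$.

\medskip\noindent
\emph{Step 5: the rectangle.} The paths $\Sigma_1$ and $\Sigma_2$ join opposite sides of $[0,1]^2$, so they have a common point $(s,t)$. There $x_\xi<x_\zeta$ and $y_\xi<y_\zeta$. We have $s>0$, since otherwise $V$ has height $\la$, so that $V=B$ and $x_\zeta=b=x_\xi$. Thus $\xi(s)$ and $\zeta(t)$ are the far corners of a rectangle as in Lemma~\ref{L:rect}(b). We have shown that $(\zeta(t),U)$, $(\zeta(t),V)$ and $(\xi(s),V)$ are straight. Hence so is $(\xi(s),U)$.
\end{proof}

\subsection{The second rectangle}

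\begin{proof}[Proof of Proposition~\ref{P:short}]
We construct a rectangle that contradicts Lemma~\ref{L:rect}(a).

\medskip\noindent
\emph{Step 1: the paths.} Let $\xi$ be a polygonal path that starts at $P'$ with a horizontal segment, runs in $\La$, and ends at a point of $K'$ on the line $x=\alpha$. By (\ref{PB}), we can let it pass through a horizontally clear point. Let $\zeta$ be a polygonal path in $K\cup\{P\}$ that starts on the line $x=\beta$, stays to the right of this line afterwards, and ends at $P$ with a horizontal segment.

Choose $\beta'>\beta$ close to $\beta$ and $\alpha'<\alpha$ close to $\alpha$. Shorten the first segment of $\xi$ and the last segment of $\zeta$, and parametrise both paths by $[0,1]$, so that
\[
\beta'=x_\xi(0)\leq x_\xi\leq x_\xi(1)=\alpha\quad\text{and}\quad\beta=x_\zeta(0)\leq x_\zeta\leq x_\zeta(1)=\alpha'.
\]
All points of both paths are now far. If $\beta'$ and $\alpha'$ are close enough to $\beta$ and $\alpha$, then the following hold for $s,t\in[0,1]$.
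\begin{enumerate}
\item[(i)] The points $\xi(0)$ and $\zeta(1)$ are vertically clear, and $\xi$ contains a horizontally clear point.
\item[(ii)] If $x_\zeta(t)\leq\beta'$, then $(\beta',y_\zeta(t))\in K$.
\item[(iii)] If $x_\xi(s)\geq\alpha'$, then $(\alpha',y_\xi(s))\in\La$ and $y_\xi(s)<y_\zeta(1)$.
\end{enumerate}
Here (i) follows from (\ref{PB}) and Lemmas \ref{L:clear} and \ref{L:left}. Statements (ii) and (iii) hold because $K$ and $K'$ are open, and because of (\ref{below}).

\medskip\noindent
\emph{Step 2: moving $U$ along $\partial K$.} Extend $\zeta$ to $t\in[-1,0]$ as a polygonal path in $K$ that passes through a horizontally clear point and satisfies $y_\zeta(-1)<\beta'$. This is possible by Lemma~\ref{L:hull}, and because the $y$-range of $K$ is the $x$-range of $K'$. Extend $\xi$ to $s\in[-1,0]$ by a horizontal segment with $x_\xi(-1)=l$. Put
\[
W_1:=\big\{(s,t)\in[-1,1]^2:x_\zeta(t)>x_\xi(s)\text{ or }U\in K\big\}.
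\]
If $x_\zeta(t)=x_\xi(s)$, then $U=\zeta(t)\in K$. So on $\partial W_1$ we have $x_\zeta<x_\xi$ and $U\in\partial K$. The set $W_1$ contains the side $s=-1$ and is disjoint from the side $s=1$. Hence $\partial W_1$ contains a path from the side $t=1$ to the side $t=-1$. Along this path $\zeta(t)$ passes through a horizontally clear point, so the horizontal flag $(\zeta(t),U)$ is straight throughout.

At the start of the path we have $x_\xi>\alpha'$, so $s>0$. At its end, $U\in S$ gives $x_\xi<y_\zeta(-1)<\beta'$, so $s<0$. Consider the path up to the first time that $s=0$. On this part, $(\xi(s),U)$ is a vertical flag. It is straight by (i), and it satisfies $y_\xi<y_\zeta$ since this holds at the start by (iii).

At the moment when $s=0$, we have $x_\zeta<\beta'$ and $U=(\beta',y_\zeta)\notin K$. By (ii), this forces $t<0$. An initial part $\Sigma_1$ of the path therefore crosses $[0,1]^2$ from the side $t=1$ to the side $t=0$. On $\Sigma_1$, both flags that contain $U$ are straight, and $x_\zeta<x_\xi$ and $y_\xi<y_\zeta$.

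\medskip\noindent
\emph{Step 3: moving $V$ along $\partial\La$.} Extend $\xi$ to $s\in[1,2]$ by a vertical segment with $y_\xi(2)>m$. Put
\[
W_2:=\big\{(s,t)\in[0,2]\times[0,1]:x_\zeta(t)>x_\xi(s)\text{ or }V\in\La\big\}.
\]
If $x_\zeta(t)=x_\xi(s)$, then $s<1$ and $V=\xi(s)\in\La$. Since $x_\zeta\leq\alpha'<\alpha$, it follows that $V\in\partial\La\cap L$ on $\partial W_2$. The set $W_2$ contains $[0,1]\times\{1\}$ by (iii), and it is disjoint from the sides $t=0$ and $s=2$. Hence $\partial W_2$ contains a path from the side $s=0$ to $[1,2]\times\{1\}$.

Along this path, the vertical flag $(\zeta(t),V)$ is straight, since the path ends with $t=1$ and $\zeta(1)$ is vertically clear. Let $\Sigma_2$ be the part of the path up to the first time that $s=1$. Along $\Sigma_2$, the point $\xi(s)$ passes through a horizontally clear point, so the horizontal flag $(\xi(s),V)$ is straight as well.

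\medskip\noindent
\emph{Step 4: the rectangle.} The paths $\Sigma_1$ and $\Sigma_2$ join opposite sides of $[0,1]^2$, so they have a common point $(s,t)$. The far points $\zeta(t)$ and $\xi(s)$ are the upper left and lower right corners of a rectangle whose other corners $U$ and $V$ lie on $L$. All four of its flags are straight. This contradicts Lemma~\ref{L:rect}(a).
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Hidden pairs}

\begin{lemma}[Generic approximation]\label{L:approx}
Let $J$ be a $C^1$ curve without hidden pairs of length $r$. Then $J$ is a $C^1$ limit of generic analytic curves without hidden pairs of length $r$.
\end{lemma}

\begin{proof}
We first approximate a parametrisation of $J$ in $C^1$ by a trigonometric polynomial, and then add a small term $\sum_{|k|\leq3}c_ke^{2\pi ikt}$. By varying the coefficients $c_k\in\C$, we can vary the values and first derivatives at any three distinct points of $\R/\Z$ independently. Hence the equations
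\[
d=r,\qquad\partial_xd=\partial_yd=0
\]
at a point $(x,y)\in S$ define a submanifold of codimension three in the space of all $(x,y,c)$. Likewise, the equations $d=r$ and $\partial_yd=0$ at two distinct points $(x,y),(x,y')\in S$ define a submanifold of codimension four in the space of all $(x,y,y',c)$. In both cases the codimension exceeds the number of variables other than $c$. So for almost every small $c$ neither system has a solution, and the curve is generic.

It remains to show that if $J_n\to J$ in $C^1$, then $J_n$ has no hidden pair of length $r$ for large $n$. Assume that along a subsequence $J_n$ has such a pair $(a_n,p_n)$. We may assume that these pairs converge to an outward pair $(a,p)$ of $J$, which is not hidden. For small fixed $\eps>0$, the point $p+\eps(p-a)$ can be joined to infinity by a path that keeps a positive distance from $J$ and from the disc of radius $r$ around $a$. Near $p$, the curves $J_n$ are graphs with small slope over the tangent of $J$ at $p$. So for large $n$, the segment from $p_n$ to $p_n+\eps(p_n-a_n)$ meets $J_n$ only in $p_n$, and its other endpoint is close to the start of the path. This shows that $(a_n,p_n)$ is not hidden, a contradiction.
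\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hidden}]
Assume that $\se(J)<r<\sigma_0(J)$ and that $J$ has no hidden pair of length $r$. By Lemma~\ref{L:approx} and the continuity of spans, we may assume that (\ref{ass}) holds. Since $r<\sigma_0(J)$, there is a continuum $Z\subset J\times J$ with $p_2(Z)\subset p_1(Z)$ and $|z-z'|>r$ on $Z$.

We claim that $p_1(Z)=J$. Otherwise $p_1(Z)$ is contained in an arc, which we order linearly. As $Z$ is connected and misses the diagonal, either $z<z'$ on all of $Z$ or $z>z'$ on all of $Z$. Taking $z$ to be the largest or smallest point of $p_1(Z)$, respectively, contradicts $p_2(Z)\subset p_1(Z)$.

The continuum $Z$ lies in the image of a single component of $F$. The $x$-range of this component is an open interval that projects onto all of $\R/\Z$. Its length is therefore greater than one, contrary to Proposition~\ref{P:short}.
\end{proof}

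\subsection{Visible and close-to-convex curves}

\begin{proof}[Proof of Theorem~\ref{T:equal}]
First let $J$ be an externally visible $C^1$ curve. By (\ref{order}) and Theorem~\ref{T:hidden}, it suffices to show that no outward pair $(a,p)$ is hidden. Let $D$ be the corresponding disc, and let $R$ be a half-line from $p$ that meets $J$ only in $p$. Then $R\setminus\{p\}$ lies outside $J$. Since $J$ is $C^1$, it follows that $R$ lies in the closed outer half-plane bounded by the tangent at $p$. Hence $R$ meets $D$ only in $p$. Near $p$, the points that lie outside both $J$ and $D$ form the region above the graph of a continuous function over the tangent. This region is connected, and it meets both $R$ and the outward normal. So the pair is not hidden.

Now let $J$ bound a close-to-convex domain, with $f$ and $h$ as in the definition. By Carath\'eodory's theorem, $f$ extends to a homeomorphism of the closed unit disc. By the continuity of spans, it suffices to show that the analytic curves $J_\varrho:=f(\{|z|=\varrho\})$ with $0<\varrho<1$ are externally visible. We use the classical family
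\[
f_t(z):=f(z)+tzh'(z)\qquad(t\geq0).
\]
It satisfies
\[
{\rm Re}\,\frac{z\,\partial_zf_t}{\partial_tf_t}={\rm Re}\,\frac{f'}{h'}+t\,{\rm Re}\Big(1+\frac{zh''}{h'}\Big)>0,
\]
and $|f_t'(0)|\to\infty$ as $t\to\infty$. By the standard criterion for Loewner chains \cite[Theorem~6.2]{Pom75}, the functions $f_t$ are univalent and their images increase with $t$.

For $t>0$ we can therefore write $f=f_t\circ\omega$, where $\omega$ maps the unit disc into itself and $\omega(0)=0$. Since ${\rm Re}(f'(0)/h'(0))>0$, we have $|\omega'(0)|<1$. Schwarz's lemma gives $|\omega(w)|<|w|$ for $w\neq0$. It follows that $f_t(z)\neq f(w)$ whenever $|z|=|w|=\varrho$. Thus, for $|z|=\varrho$, the half-line $\{f_t(z):t\geq0\}$ meets $J_\varrho$ only in its endpoint $f(z)$.
\end{proof}

\subsection{Surrounding curves}

\begin{proof}[Proof of Proposition~\ref{P:mono}]
If two loops $A,B$ on a curve never meet, then they have the same degree, and the winding number of $B-A$ around zero is equal to this degree up to sign. For smooth curves this follows from $\theta(x+1,y+1)=\theta(x,y)+2\pi$, and the general case follows by approximation.

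Put $\delta:={\rm dist}(J,C)$. Let $A,B$ be loops of nonzero degree on $J$ with $|A-B|\geq r>0$, and let $\eps>0$ be small. Replace $A$ and $B$ by piecewise linear loops within distance $\eps$. Replace $C$ by a polygon $C'$ that is the image of $C$ under a homeomorphism moving points by at most $\eps$. The new loops lie inside $C'$, at distance at least $\delta-2\eps$ from it. They satisfy $|A-B|\geq r-2\eps$, and $B-A$ still has nonzero winding number.

The compact semialgebraic set
\[
\big\{(t,u)\in(\R/\Z)\times[0,\infty):B(t)+u\big(B(t)-A(t)\big)\in C'\big\}
\]
separates $\{u=0\}$ from infinity. It therefore contains a semialgebraic loop $(t(\tau),u(\tau))$ that goes once around the annulus. Replace $A$ and $B$ by
\[
\tau\mapsto A(t(\tau))\quad\text{and}\quad\tau\mapsto B(t(\tau))+u(\tau)\big(B(t(\tau))-A(t(\tau))\big).
\]
This moves $B$ onto $C'$ and preserves the winding number of $B-A$. It increases the distance between the walkers by at least $\delta-2\eps$. Repeating the construction with the roles of $A$ and $B$ interchanged, we obtain two loops on $C'$ at distance at least $r+2\delta-6\eps$. Their difference has nonzero winding number, so they have nonzero degree. By the continuity of spans, $\se(C)\geq r+2\delta-8\eps$. Now let $\eps\to0$ and $r\uparrow\se(J)$.
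\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Cook}]
By Theorems \ref{T:hidden} and \ref{T:equal}, we have $\se(J)=\sigma_0(J)$. Hence (\ref{order}) and Proposition~\ref{P:mono} give
\[
\sigma(C)\geq\se(C)\geq\sigma_0(J)+2\,{\rm dist}(J,C)>\sigma(J).\qedhere
\]
\end{proof}

\end{document}
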